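\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\title{The Maximum and Minimum Number \\ of Rational Points on Curves \\
of Genus at Least Four over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cM{\mathcal{M}}
\def\fp{\mathfrak{p}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{prop}{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We show that over every finite field $\F_q$ of characteristic
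$p\equiv\pm1 \pmod 8$ there are curves of genus $4$ whose numbers of
rational points are within $132\,q^{1/4}$ of the upper and of the lower
Weil bound. For all odd $q$ we obtain the distance $O(q^{5/18})$. For every
genus $g$ and all $q$ we obtain the distance $O_g(q^{1/2-1/(15g)})$.
\end{abstract}

\section{Introduction}

By Weil's theorem, the number $N$ of rational points on a curve of genus
$g$ over $\F_q$ satisfies
$$|N-(q+1)|\le 2g\sqrt q .$$
Serre asked for which $g$ the largest value of $N$ stays within a bounded
distance of this bound as $q$ varies (see \cite{Serre}). The distance is
bounded for $g=1$ (\cite{Waterhouse}) and for $g=2$ (\cite{Serre}). For
$g=3$, Lauter \cite{Lauter} proved that over every finite field some curve
has $|N-(q+1)|\ge 3[2\sqrt q]-3$. The proofs in genus $2$ and $3$ construct
an indecomposable principally polarized abelian variety with the desired
Frobenius. In these dimensions such a variety is a Jacobian, at least
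after a quadratic twist.

From genus $4$ on this is no longer true, and much less is known. Using the
equidistribution theorem of Katz and Sarnak \cite{KS}, Bergstr\"om, Howe,
Lorenzo Garc\'{\i}a and Ritzenthaler \cite{BHLR} showed that for each $g$ the
distance is $o(\sqrt q)$. If one keeps track of the error term in that
theorem, one saves a power of $q$ whose exponent has order $1/g^2$. In genus
$4$, Howe \cite{Howe4} gave a heuristic argument that the distance is
bounded for large primes.

The present paper does not settle Serre's question for any $g\ge4$: the
distances we obtain are still powers of $q$. In genus $4$ we prove that the
distance is $O(q^{1/4})$ in half of all characteristics, and
$O(q^{5/18})$ in every odd characteristic. In genus $g$ we save a power
whose exponent has order $1/g$. All of these results hold for the maximum
and for the minimum, and all apply to prime fields.

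The first result carries the lattice method of Serre and Lauter over to
genus $4$. The curves
$$y^2=x(x^4-1)(x^4+ax^2+1)$$
have an action of the quaternion group, and their Jacobians are known to
fill out a Shimura curve (\cite{FGP}, \cite{LZ}; see also \cite{CLV}). We
describe their homology as a skew-hermitian lattice over the quaternions,
and we write down endomorphisms of this lattice which are products of two
commuting elements conjugate over $\Q(\sqrt2)$. Through Deligne's
equivalence of categories these become Frobenius endomorphisms of
Jacobians. This gives an explicit two-parameter family of zeta functions in
genus $4$.

The other two results come from high moments of the trace of Frobenius in a
family of curves. The order of the moments which can be computed depends on
how many cohomology groups of the family can be controlled. In genus $4$ we
use a two-parameter family of the fiber products studied in \cite{Howe4},
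and we control $H^1$ by means of a fiber along which all the Jacobians
degenerate. In genus $g$ we use the family of all curves, and the essential
input is the uniform stability theorem of Miller, Patzt, Petersen and
Randal-Williams \cite{MPPR}.

Section 2 states the theorems. Section 3 collects the known results on which
the proofs depend, and Section 4 gives the proofs.

\section{Statement of Results}

\noindent
Let $q=p^n$ with $p$ prime. Curves are smooth, projective and absolutely
irreducible unless they are called stable. We write $N_q(g)$ and $M_q(g)$
for the largest and the smallest number of rational points on a curve of
genus $g$ over $\F_q$.

\begin{Def}
Let $\Delta_q(g)$ be the larger of the two numbers
$$(q+1+2g\sqrt q)-N_q(g), \qquad M_q(g)-(q+1-2g\sqrt q).$$
\end{Def}

\begin{Def}
A curve is of type $[x_1,\dots,x_g]$ if the characteristic polynomial of
Frobenius on its Jacobian is $\prod_i(T^2+x_iT+q)$. It then has
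$q+1+\sum x_i$ rational points.
\end{Def}

Let $F=\Q(\sqrt2)\subset\R$, and denote its non-trivial automorphism by
$z\mapsto z'$. Suppose that $p\equiv\pm1\pmod 8$, so that $p$ splits in $F$,
and let $\fp$ be a prime of $\Z[\sqrt2]$ above $p$. The narrow class number
of $F$ is $1$, so $\fp^n$ has a totally positive generator $\varpi$. It
satisfies $\varpi\varpi'=q$.

\begin{thm}\label{zeta}
Let $p\equiv\pm1\pmod 8$, let $t\in\Z[\sqrt2]$, and put $d=4\varpi-t^2$.
Suppose that
\begin{enumerate}
\item[i.] $d$ is totally positive and is not a square in $F$;
\item[ii.] $t\notin\fp$;
\item[iii.] $t\equiv 1+\sqrt2+\varpi \pmod 2$.
\end{enumerate}
Put $x_\pm=\frac12\bigl(tt'\pm\sqrt{dd'}\bigr)$. Then there are hyperelliptic
curves of genus $4$ over $\F_q$ of each of the two types
$\pm[x_+,x_+,x_-,x_-]$. They have $q+1\pm2tt'$ rational points.
\end{thm}

\noindent {\bf Note 2.1}
For $q=7$ one can take $\varpi=3+\sqrt2$ and $t=2$, which gives curves with
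$16$ points and with no points. For $q=727$ one can take $\varpi=27+\sqrt2$
and $t=10$, which gives a curve with $928$ points. Serre's upper bound
$q+1+4[2\sqrt q]$ is $940$ in this case.

\begin{thm}\label{quarter}
If $p\equiv\pm1\pmod 8$, then $\Delta_q(4)\le 132\,q^{1/4}$.
\end{thm}

\begin{thm}\label{odd}
There is an absolute constant $c$ such that $\Delta_q(4)\le c\,q^{5/18}$
for all odd $q$.
\end{thm}

\begin{thm}\label{all}
Let $g\ge2$ and $r=\max(1,[g/4])$. There is a constant $c_g$ such that for
all prime powers $q$,
$$\Delta_q(g)\le c_g\,q^{\frac12-\frac{r}{g(2g+1)}}
\le c_g\,q^{\frac12-\frac1{15g}}.$$
\end{thm}

\noindent {\bf Note 2.2}
There are about $q^{3g-3}$ curves of genus $g$. The elements of $USp(2g)$
with trace at least $2g-q^{-\eta}$ form a set of measure about
$q^{-\eta g(2g+1)/2}$. So a model in which Frobenius classes are independent
and random produces no such curve once $\eta>3/g$, and the exponent saved in
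Theorem \ref{all} has the order which this model allows. The model ignores
the large isogeny classes of split abelian varieties, and we claim no lower
bound for $\Delta_q(g)$.

\section{Background}

\subsection{Lattices and ordinary abelian varieties}

Let $H$ be a lattice with a unimodular alternating form $\psi$. Endomorphisms
will act on the right. A complex structure $h$ on $H\otimes\R$ is called
{\it compatible} if it preserves $\psi$ and $\psi(x,xh)>0$ for $x\ne0$. It
makes $(H\otimes\R)/H$ into a principally polarized abelian variety $X_h$.

\vspace{10pt}
\noindent {\bf Fact 3.1} (Deligne \cite{Deligne}; for polarizations, Howe
\cite{Howe}) Let $\Pi$ be a semisimple endomorphism of $H$ which commutes
with $h$ and satisfies $\psi(x\Pi,y\Pi)=q\psi(x,y)$. Suppose that
$\overline\Q\subset\C$ has a $p$-adic valuation $v$ such that every
eigenvalue of $\Pi$ on the Lie algebra of $X_h$ has valuation $v(q)$. Then
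there is an ordinary principally polarized abelian variety $A$ over $\F_q$
whose canonical lift, with its lifted Frobenius, becomes $(X_h,\Pi)$ under a
suitable embedding of the Witt vectors in $\C$. Every endomorphism of $A$
over $\overline\F_q$ lifts to $X_h$.

\vspace{10pt}
\noindent {\bf Fact 3.2} (Serre's appendix to \cite{LauterJAG})
If a principally polarized abelian variety over $\F_q$ becomes the Jacobian
of a hyperelliptic curve over $\overline\F_q$, then it is the Jacobian of a
hyperelliptic curve over $\F_q$.

\subsection{Zeta functions in families}

Fix a prime $\ell\ne p$ and an isomorphism $\overline\Q_\ell\simeq\C$. An
eigenvalue of Frobenius over $\F_q$ has {\it weight} $w$ if its absolute value
is $q^{w/2}$. Cohomology is taken over $\overline\F_q$. The sheaf formed by
the $H^1$ of a family of curves is always normalized to have weight $0$, by
dividing Frobenius by $\sqrt q$.

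\vspace{10pt}
\noindent {\bf Fact 3.3} (\cite{WeilII}, \cite{Behrend})
Let $U$ be a smooth, absolutely connected variety or Deligne--Mumford stack
of dimension $e$ over $\F_q$, and let $\cW$ be a self-dual lisse sheaf on $U$,
pure of weight $0$. Then
$$\sum_{x\in U(\F_q)}\Tr(\Frob_x\mid\cW)
=q^e\sum_i(-1)^i\Tr\bigl(\Frob^{-1}\mid H^i(U,\cW)\bigr),$$
where $x$ is counted with multiplicity $1/\#\mathrm{Aut}(x)$. The weights on
$H^i(U,\cW)$ are integers $\ge i$. If a sheaf on a variety has weights
$\le w$, then its $H^i_c$ has weights $\le w+i$.

\vspace{10pt}
Let $\Gamma_g^1$ be the mapping class group of a surface of genus $g$ with one
boundary component. Let $V_\lambda$ be the irreducible representation of the
symplectic group attached to a partition $\lambda$.

\vspace{10pt}
\noindent {\bf Fact 3.4} For every $\lambda$, the map
$H_i(\Gamma_g^1,V_\lambda)\to H_i(\Gamma_{g+1}^1,V_\lambda)$ is an isomorphism
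when $i<(g-3)/4$ (\cite{MPPR}). The limit of these groups as $g\to\infty$ is
zero when $|\lambda|>3i$ (\cite{Looijenga}, \cite{Kawazumi}).

\section{Proofs of Theorems}

We prove the theorems in the order in which they were stated. Theorem
\ref{quarter} is deduced from Theorem \ref{zeta}; the last two theorems do not
depend on the first two.

\subsection{Proof of Theorem \ref{zeta}}

Let $D=\Q+\Q i+\Q j+\Q k$ be the rational Hamilton quaternions. Put
$\cL=\Z+\Z i+\Z j+\Z k$, and let $\cO=\cL+\Z\frac{1+i+j+k}2$ be the Hurwitz
order. We use the lattice of row vectors
$$H=\cO\oplus\cL,\qquad
\psi(x,y)=\re\bigl(x_1(i+j)\bar y_1+x_2\,i\,\bar y_2\bigr).$$
With respect to $\re(x\bar y)$, the lattice $\cL$ is self-dual and the dual of
$\cO$ is the two-sided ideal $(1+i)\cO=\cO(i+j)$. So $\psi$ is a unimodular
alternating form. It is preserved by the quaternion group $Q=\cL^\times$,
acting on the left.

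\subsubsection{The curves}

\begin{prop}\label{jac}
Let $h$ be a compatible complex structure on $H\otimes\R$ which commutes with
$Q$ and does not preserve $H\otimes F$. Then $X_h$ is the Jacobian of a
hyperelliptic curve.
\end{prop}
{\bf Proof:} For $a\in\C$, $a\ne\pm2$, let $C_a$ be the curve
$y^2=x(x^4-1)(x^4+ax^2+1)$. The automorphisms
$$(x,y)\mapsto(-x,\sqrt{-1}\,y),\qquad (x,y)\mapsto(1/x,\sqrt{-1}\,y/x^5)$$
generate a copy of $Q$, in which $-1$ is the hyperelliptic involution. As $a$
tends to $2$, $-2$ or $\infty$, two triples of branch points come together,
at $x=\pm\sqrt{-1}$, at $x=\pm1$, or at $x=0,\infty$ respectively. Within each
triple the three distances have the same order of magnitude. In each case
the stable limit is therefore the curve $y^2=x(x^4-1)$ of genus $2$ with two
elliptic tails. The group $Q$ exchanges the tails, and the stabilizer of each
is cyclic of order $4$. The limits are of compact type, so the Jacobians of
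the $C_a$ and of the three limits form a complete curve $Z$ in the moduli
space of principally polarized abelian fourfolds.

We compute the homology of a limit. It is the orthogonal sum of two
$\cL$-lattices of $\Z$-rank $4$. Let $M\subset D$ be any such lattice. Since
left ideals of $\cO$ are principal, we may assume that $\cO M=\cO$. Since
$(1+i)\cO\subset\cL$, the lattice $M$ contains $(1+i)\cO$, and it corresponds
to a non-zero subgroup of $\cO/(1+i)\cO=\F_4$. Hence $M$ is isomorphic to $\cO$
or to $\cL$. An invariant alternating form on $M$ is $\re(x\mu\bar y)$ for a
pure quaternion $\mu$, and the only compatible complex structure commuting
with $Q$ is right multiplication by $\mu/|\mu|$. Suppose that the form is
unimodular. If $M=\cL$, then $\mu\in\{\pm i,\pm j,\pm k\}$, and the polarized
abelian surface is a product of two elliptic curves. If $M=\cO$, then $\mu$ is
one of the twelve pure elements of $\cO$ of norm $2$, and these are all
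conjugate under $\cO^\times$.

It follows that the component of genus $2$ contributes $\cO$. The tails
contribute the module induced from the Gaussian integers, which is $\cL$.
After changing the identification of the group with $Q$ if necessary, the
homology of the limit is $(H,\psi)$. Its complex structure is
$\diag\bigl((i+j)/\sqrt2,\,i\bigr)$, which preserves $H\otimes F$.

The compatible complex structures commuting with $Q$ form the fixed locus
$\mathfrak X$ of a finite group in the Siegel space, so $\mathfrak X$ is a
connected complex manifold. At any of its points, the Lie algebra of the
abelian variety is the sum of two copies of the two-dimensional irreducible
representation of $Q$. The symmetric square of this sum has a
one-dimensional space of invariants, so $\dim\mathfrak X=1$. The periods of
$C_a$, for $a$ near $2$, lie in $\mathfrak X$ and are not constant. So the
inverse image of $Z$ is a closed analytic subset of $\mathfrak X$ containing
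an open set, and it is all of $\mathfrak X$. Thus $X_h\in Z$. By hypothesis
$X_h$ is not the Jacobian of one of the three limits, so it is the Jacobian of
some $C_a$. $\square$

\subsubsection{The endomorphisms}

The algebra $M_2(D)\otimes F$ acts on the right on $H\otimes F$ and commutes
with $Q$. We extend $z\mapsto z'$ to it, trivially on $M_2(D)$. The adjoint
of a matrix $X$ with respect to $\psi$ is $X^*=\mu\,{}^t\!\bar X\mu^{-1}$,
where now $\mu=\diag(i+j,i)$. Put
$$\rho=\frac{i+j}{\sqrt2},\qquad w=\rho-i,\qquad
I=\left[\begin{array}{cc}\rho&0\\0&i\end{array}\right],\qquad
J=\left[\begin{array}{cc}0&w\\-w/\sqrt2&0\end{array}\right].$$
We have $\rho'=-\rho$ and
$$\rho w=-wi,\qquad iw=-w\rho,\qquad w^2=\sqrt2-2,\qquad ww'=-w'w=\sqrt2\,k.$$
From these relations one reads off
\begin{gather*}
I^2=-1,\qquad J^2=\sqrt2-1,\qquad IJ=-JI,\qquad I^*=-I,\qquad J^*=-J,\\
II'=I'I,\qquad I'J=JI',\qquad JJ'=J'J=\diag(k,-k).
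\end{gather*}
So $B=F+FI+FJ+FIJ$ is a quaternion algebra over $F$, the map $*$ is its
standard involution, and $B$ commutes with its conjugate $B'$. The algebra $B$
is split at the given real place of $F$ and at all odd primes. It is ramified
at the other real place, and hence also at $\sqrt2$.

For $\pi\in B$, the product $\pi\pi'=\pi'\pi$ is fixed by conjugation, so it
lies in $M_2(D)$. Let $\zeta=(1+I)/\sqrt2$, a primitive eighth root of unity,
and let $R$ be the order $\Z[\zeta]+\Z[\zeta]J$ of $B$.

\begin{lem}\label{integral}
If $\pi\in R$, then $\pi\pi'$ maps $H$ into itself.
\end{lem}
{\bf Proof:} Write $\pi=\alpha+\beta J$ with $\alpha,\beta\in\Z[\zeta]$, and put
$\gamma=\beta\alpha'$. Then
$$\pi\pi'=\alpha\alpha'+\beta\beta'\diag(k,-k)+(\gamma J+\gamma'J').$$
We have $\zeta=\diag(z_1,z_2)$ with $z_1=(1+\rho)/\sqrt2$ and
$z_2=(1+i)/\sqrt2$. The rings $\Z[z_1]$ and $\Z[z_2]$ are stable under
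conjugation, since $z_1'=z_1^3$ and $z_2'=-z_2$. Their fixed subrings are
$\Z[i+j]$ and $\Z[i]$. So the first two terms preserve $H$.

Write $\gamma=\diag(\gamma_1,\gamma_2)$, with $\gamma_\nu\in\Z[z_\nu]$, and
$\tau(z)=z+z'$. The third term has upper right entry $\tau(\gamma_1w)$ and lower
left entry $-\tau(\gamma_2w/\sqrt2)$. We compute
$$\tau(w)=-2i,\qquad \tau(z_1w)=1+i+j+k.$$
Since $z_1^2w=-wi$, it follows that $\tau(\gamma_1w)\in2\cO$, so this entry maps
$\cO$ into $2\cO\subset\cL$. Likewise
$$\tau(w/\sqrt2)=i+j,\qquad \tau(z_2w/\sqrt2)=1-i,$$
and $z_2^2=i$. So the lower left entry lies in $\cO$ and maps $\cL$ into $\cO$.
$\square$

\begin{lem}\label{embed}
Under the hypotheses of Theorem \ref{zeta}, $R$ contains an element $\pi$ of
reduced trace $t$ and reduced norm $\varpi$.
\end{lem}
{\bf Proof:} Let $P(T)=T^2-tT+\varpi$. By (iii), $\sqrt2$ divides $t$ and
$P(1)\equiv\sqrt2\pmod2$, so $P(T+1)$ is an Eisenstein polynomial at $\sqrt2$.
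By (i), the field $F[T]/(P)$ is totally imaginary. It therefore embeds in $B$,
and $P$ has a root $\pi$ in some maximal order. Since $B$ is split at a real
place and $F$ has narrow class number $1$, all maximal orders of $B$ are
conjugate, by Eichler's theorem (\cite{Vigneras}, Chapter III). So we may
assume that $\pi$ lies in a maximal order $\mathfrak M$ containing $R$.

Let $\mathfrak P$ be the two-sided prime of $\mathfrak M$ above $\sqrt2$, so that
$\mathfrak M/\mathfrak P=\F_4$. The reduced discriminant of $R$ is $(2)$ and that
of $\mathfrak M$ is $(\sqrt2)$, so $R$ has index $2$. If $R$ mapped onto $\F_4$,
its completion at $2$ would contain a primitive cube root of unity, and its
index would be a power of $4$. Hence $R=\Z+\mathfrak P$. The reduced norm $P(1)$
of $\pi-1$ is divisible by $\sqrt2$, so $\pi\in1+\mathfrak P\subset R$.
$\square$

\subsubsection{Reduction modulo $p$}

Take $\pi$ as in Lemma \ref{embed} and put $\Pi=\pi\pi'$. This is a semisimple
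endomorphism of $H$, and $\Pi\Pi^*=\varpi\varpi'=q$.

The elements $\pm(2\pi-t)/\sqrt d$ of $B\otimes_F\R\simeq M_2(\R)$ have square
$-1$. So one of them, which we call $h$, is conjugate to $I$ by an element of
reduced norm $1$. Such an element preserves $\psi$, and $I$ is compatible, so
$h$ is a compatible complex structure. It commutes with $Q$ and with $\Pi$.
It does not preserve $H\otimes F$, because $\sqrt d\notin F$. By Proposition
\ref{jac}, $X_h$ is the Jacobian of a hyperelliptic curve.

On the Lie algebra of $X_h$, the element $\pi$ acts as a scalar $\alpha$, which is
a root of $T^2-tT+\varpi$. Let $\beta,\bar\beta$ be the roots of
$T^2-t'T+\varpi'$. The Lie algebra is a module over
$B'\otimes_F\C\simeq M_2(\C)$, so the eigenvalues of $\Pi$ on it are
$\alpha\beta$ and $\alpha\bar\beta$, each taken twice. By (ii), $\fp$ splits in
$F(\alpha)$, and there is a valuation $v$ of $\overline\Q$ above $\fp$ with
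$v(\bar\alpha)=0$. Since $v(\varpi')=0$, we have $v(\beta)=v(\bar\beta)=0$ and
$v(\alpha)=v(q)$. Fact 3.1 now gives a principally polarized abelian variety $A$
over $\F_q$ with canonical lift $X_h$.

Over a finite extension of the fraction field of the Witt vectors, the
canonical lift is the Jacobian of a hyperelliptic curve with stable reduction.
Since the Jacobian has good reduction, the special fiber is a stable curve of
compact type whose polarized Jacobian is $A$ over $\overline\F_q$. If this curve
were reducible, $A$ would have a non-trivial self-adjoint idempotent. The
idempotent would lift and decompose the polarized variety $X_h$, which is
impossible for the Jacobian of a smooth curve. So the special fiber is smooth
and hyperelliptic. By Fact 3.2, $A$ is the Jacobian of a hyperelliptic curve
over $\F_q$.

The numbers $2\re(\alpha\beta)$ and $2\re(\alpha\bar\beta)$ are $x_+$ and $x_-$ in
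some order. So this curve is of type $-[x_+,x_+,x_-,x_-]$, and its quadratic
twist is of the opposite type. $\square$

\subsection{Proof of Theorem \ref{quarter}}

If $q^{1/4}\le33/2$, then $132q^{1/4}\ge8\sqrt q$, and it is enough to take any
hyperelliptic curve of genus $4$ and its quadratic twist. So assume that
$q^{1/4}>33/2$.

Put $\epsilon=1+\sqrt2$. Multiplying $\varpi$ by an even power of $\epsilon$, we
may assume that $\sqrt\varpi/q^{1/4}$ lies between $\epsilon^{-1/2}$ and
$\epsilon^{1/2}$. Then
$$\sqrt\varpi+\sqrt{\varpi'}<\tfrac{11}5\,q^{1/4},\qquad
2\sqrt\varpi>21,\qquad 2\sqrt{\varpi'}>21.$$
For $t$ satisfying (iii), put $e_1=2\sqrt\varpi-t$ and $e_2=2\sqrt{\varpi'}-t'$.
By adding to $t$ a multiple of $2\sqrt2$ we can make $|e_1-e_2|\le2\sqrt2$. By
then adding an even integer we can make $0<\min(e_1,e_2)\le2$. Call the
resulting element $t_0$. Each of the six elements $t=t_0,t_0-2,\dots,t_0-10$
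satisfies (iii) and has $0<e_1,e_2<15$. In particular $t$ and $d$ are totally
positive.

Since $p\ge7$, at most one of the six lies in $\fp$. Suppose that $t\notin\fp$
and that $d$ is a square in $F$. Then $t=\alpha+\bar\alpha$, where $\alpha$ is an
integer of the eighth cyclotomic field with $\alpha\bar\alpha=\varpi$, and
$\alpha$ generates the $n$-th power of one of the two primes above $\fp$. These
conditions determine $\alpha$ up to complex conjugation and multiplication by
an eighth root of unity. So there are at most eight such $t$, and at most four
of them are positive.

Hence one of the six elements satisfies all the hypotheses of Theorem
\ref{zeta}. For this element,
$$2tt'\ \ge\ 8\sqrt q-4\bigl(e_1\sqrt{\varpi'}+e_2\sqrt\varpi\bigr)
\ \ge\ 8\sqrt q-132\,q^{1/4}. \qquad\square$$

\subsection{Proof of Theorem \ref{odd}}

In this section $q$ is odd, $\ell=2$, and all implied constants are absolute.
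We fix $\iota\in\F_{q^2}$ with $\iota^2=-1$.

\subsubsection{The family}

Put
$$f_1(x)=(x^2+1)(x-s),\qquad f_2(x)=(x+s)(s^2x^2-1),$$
and let $U$ be the open subset of the $(s,u)$-plane on which
$s(s^4-1)f_1(u)f_2(u)\ne0$. For $(s,u)\in U$, the equations
$$y_1^2=(x-u)f_1(x),\qquad y_2^2=(x-u)f_2(x)$$
define a biquadratic cover $C_{s,u}$ of the line with seven branch points. It
has genus $4$. Its three quotients are the elliptic curves $E_1$, $E_2$ given by
the two equations, and the curve
$$y^2=f_1(x)f_2(x)=f_3(x^2),\qquad f_3(x)=(x+1)(x-s^2)(s^2x-1).$$
Let $E_3$ be the curve $y^2=f_3(x)$. Since $x^3f_3(1/x)=f_3(x)$, the Jacobian of
the third quotient is isogenous to $E_3^2$. Let $\cV_\nu$ be the normalized $H^1$
of $E_\nu$, and let $a_\nu\in[-2,2]$ be the trace of Frobenius on it at a point
of $U(\F_q)$. Then
\begin{equation}\label{count}
\#C_{s,u}(\F_q)=q+1-\sqrt q\,(a_1+a_2+2a_3).
\end{equation}
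Over $\F_{q^2}$, the family $E_\nu$ is a quadratic twist of the Legendre curve
with parameter $\lambda_\nu$, where
$$\lambda_1=\frac{(s-\iota)(u+\iota)}{(s+\iota)(u-\iota)},\qquad
\lambda_2=\frac{(s^2+1)(su+1)}{2s(u+s)},\qquad \lambda_3=s^2 .$$
In particular the geometric monodromy group of $\cV_\nu$ is a pro-$2$ group which
is Zariski dense in $SL_2$. All our sheaves are therefore tame.

For a triple $\mathbf k=(k_1,k_2,k_3)$ of non-negative integers, put
$$\cW_{\mathbf k}=\Sym^{k_1}\cV_1\otimes\Sym^{k_2}\cV_2\otimes\Sym^{k_3}\cV_3 .$$
Let $\Sigma_{\mathbf k}$ be the sum of its Frobenius traces over $U(\F_q)$, and let
$h(\mathbf k)$ be the dimension of the part of weight $1$ of
$H^1(U,\cW_{\mathbf k})$.

Let $U_{\bar\eta}$ be the geometric generic fiber of the projection of $U$ to the
$s$-line. It is a projective line with seven points removed. The inertia
groups at the roots of $f_1(u)$ act by non-trivial unipotent elements on
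$\cV_1$ and trivially on $\cV_2$; at the roots of $f_2(u)$ the roles are
exchanged. So the monodromy of $\cV_1\oplus\cV_2$ on $U_{\bar\eta}$ is dense in
$SL_2\times SL_2$. It follows that $H^0(U,\cW_{\mathbf k})=0$ for
$\mathbf k\ne0$.

The complement of $U$ in the plane has eleven geometric components, so the
geometric pro-$2$ fundamental group of $U$ has eleven generators. Hence
$\dim H^1(U,\cW_{\mathbf k})\le11\rank\cW_{\mathbf k}$. Since the monodromy is
prime to $p$, the Euler characteristic of $\cW_{\mathbf k}$ is
$\chi(U)\rank\cW_{\mathbf k}=20\rank\cW_{\mathbf k}$ (\cite{Illusie}). As $U$ is
affine, this bounds the remaining cohomology, and Fact 3.3 gives
\begin{equation}\label{sigma}
|\Sigma_{\mathbf k}|\le h(\mathbf k)\,q^{3/2}+O\bigl(q\rank\cW_{\mathbf k}\bigr)
\qquad(\mathbf k\ne0).
\end{equation}

\subsubsection{Classes of weight one}

\begin{prop}\label{weightone}
If $(k_1,k_2)\ne(0,0)$, then
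$$\sum_{k_3\ge0}(k_3+1)\,h(k_1,k_2,k_3)\le5(k_1+1)(k_2+1).$$
If $k_1\ge2$ and $k_2\ge2$, then this sum is at most $40$.
\end{prop}
{\bf Proof:} Weights do not change under extension of the finite field, so we
may assume that $\iota\in\F_q$. Put $\cW=\Sym^{k_1}\cV_1\otimes\Sym^{k_2}\cV_2$ and
$M=H^1(U_{\bar\eta},\cW)$. We have seen that $H^0(U_{\bar\eta},\cW)=0$, so
$\dim M=5(k_1+1)(k_2+1)$. Let $G$ be the absolute Galois group of
$\overline\F_q(s)$. Restriction to the generic fiber embeds
$H^1(U,\cW_{\mathbf k})$ in $\Hom_G(\Sym^{k_3}\cV_3,M)$. The representations
$\Sym^{k_3}\cV_3$ of $G$ are irreducible and pairwise non-isomorphic. So we
obtain an injection
$$\bigoplus_{k_3}H^1(U,\cW_{\mathbf k})\otimes\Sym^{k_3}\cV_3\longrightarrow M,$$
which is equivariant for the absolute Galois group of $\F_q(s)$. Let $M_1$ be
the subspace of $M$ obtained from the parts of weight $1$. Its dimension is the
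sum to be estimated, and the first assertion follows.

For the second assertion we look at the place $s=\iota$. There $\lambda_3=-1$,
so $E_3$ has good reduction after a quadratic twist. Hence a Frobenius element
at this place acts on $M_1$ with weight $1$, and inertia acts on $M_1$ through a
group of order at most $2$. Let $\cW'$ be either $\cW$ or its twist by the
character of $\sqrt{s-\iota}$, and let $K$ be the fraction field of the strict
henselization of the $s$-line at $\iota$. The inertia invariants in
$H^1(U_{\bar\eta},\cW')$ form the group $H^1(U_K,\cW')$. So it suffices to show
that weight $1$ occurs at most $20$ times in $H^1(U_K,\cW')$.

Let $X$ be the blow-up of $\mathbb A^1_s\times\mathbb P^1_u$ at the two points
$(\iota,\pm\iota)$, and let $\sigma:U\to X$ be the inclusion. The fiber $Y$ of $X$
over $s=\iota$ is a chain of three lines $Y_+,Y_0,Y_-$, where $Y_\pm$ lies over
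$(\iota,\pm\iota)$. Near $Y$ the complement of $U$ is a divisor with normal
crossings, and it has nine double points on $Y$. Two of them are the nodes of
$Y$. The others are the points where $u=\iota,\,s,\,-1/s$ meet $Y_+$, where
$u=-\iota,\,-s,\,1/s$ meet $Y_-$, and where $u=\infty$ meets $Y_0$. Let $Y^\circ$
be the complement of these points in $Y$. By proper base change,
$H^1(U_K,\cW')=H^1(Y,R\sigma_*\cW')$. By tameness the sheaves $R^i\sigma_*\cW'$
are lisse on $Y^\circ$, so there is an exact sequence
\begin{equation}\label{exact}
H^1_c(Y^\circ,\sigma_*\cW')\longrightarrow H^1(U_K,\cW')\longrightarrow
\bigoplus_{y\in Y\setminus Y^\circ}(R^1\sigma_*\cW')_y .
\end{equation}

Near $Y$, the functions $\lambda_1$ and $\lambda_2$ are morphisms to
$\mathbb P^1$. The function $\lambda_1$ vanishes on $Y_0\cup Y_-$ and is
non-constant on $Y_+$. The function $\lambda_2$ vanishes on $Y_0\cup Y_+$ and is
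non-constant on $Y_-$. Let $y\in Y$, and say that $E_\nu$ {\it degenerates} at $y$
if $\lambda_\nu(y)\in\{0,1,\infty\}$. Up to a quadratic character, the local
fundamental group at $y$ acts on $\cV_\nu$ as follows. If $E_\nu$ does not
degenerate, the action is unramified of weight $0$. If it does, the weights are
$1$ and $-1$, and inertia acts through exponentials of a nilpotent operator
$N_\nu$ which lowers the weight by $2$.

Let $N$ be the logarithm of the monodromy of $\cW'$ around a component of $Y$
through $y$. At least one of $E_1$, $E_2$ degenerates along the whole of this
component, so $N=n_1N_1+n_2N_2$ with $(n_1,n_2)\ne(0,0)$. We regard $\ker N$ and
$\coker N$ as a subspace and a quotient of the generic stalk of $\cW'$. There
are two cases.
\begin{enumerate}
\item[(a)] Only one of the two curves, say $E_\nu$, degenerates at $y$. Then
$\ker N$ is pure of weight $-k_\nu$, and $\coker N$ is pure of weight $k_\nu$.
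\item[(b)] Both curves degenerate at $y$. Then each weight occurs at most once
in $\ker N$ and at most once in $\coker N$. This is clear if $n_1n_2=0$. If
$n_1n_2\ne0$, it follows from the Clebsch--Gordan formula, which also shows that
the weights of $\ker N$ are $\le0$.
\end{enumerate}

Consider the first term of (\ref{exact}). On $Y_\pm\cap Y^\circ$ we are in case
(a), so $\sigma_*\cW'$ has negative weight and its $H^1_c$ has weights $<1$. On
$Y_0\cap Y^\circ$ we are in case (b) with $n_1n_2\ne0$. There $\sigma_*\cW'$ has
weights $\le0$, and its quotient of weight $0$ has rank at most $1$. Since
$Y_0\cap Y^\circ$ is a projective line with three points removed, the $H^1_c$ of
this quotient has dimension at most $2$. So weight $1$ occurs at most twice in
the first term.

At each of the nine double points, $(R^1\sigma_*\cW')_y$ is the first cohomology
group of the tame inertia group, which is a product of two procyclic groups. It
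is an extension of a subquotient of $(\coker N)(-1)$ by a subquotient of
$(\ker N)(-1)$. In case (a) its weights are $2\pm k_\nu$, and neither equals $1$
because $k_\nu\ge2$. In case (b), weight $1$ occurs at most twice. Altogether
weight $1$ occurs at most $2+9\cdot2=20$ times in $H^1(U_K,\cW')$. $\square$

\subsubsection{Moments}

Let $\chi_k(a)$ be the trace on $\Sym^k$ of an element of $SU(2)$ with trace $a$.
For $m\ge1$ we have
$$\Bigl(\frac{2+a}4\Bigr)^m=\sum_{k\ge0}b_k\chi_k(a),\qquad
b_k=4^{-m}\left(\binom{2m}{m+k}-\binom{2m}{m+k+2}\right)\ge0 .$$
The coefficients satisfy
$$b_0\asymp m^{-3/2},\qquad \sum_kb_k=O(m^{-1/2}),\qquad
\sum_k(k+1)b_k=1,\qquad b_k\le(k+1)b_0 .$$
The first two relations follow from the formula for $b_k$, and the third by
putting $a=2$. The fourth holds because $b_k$ is the integral of $\chi_k$ against a
non-negative function whose integral is $b_0$.

We estimate $\sum_{\mathbf k\ne0}b_{k_1}b_{k_2}b_{k_3}h(\mathbf k)$. Use
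$b_{k_3}\le(k_3+1)b_0$ and Proposition \ref{weightone}. The terms with
$k_1,k_2\ge2$ contribute at most $40\,b_0(\sum b_k)^2=O(m^{-5/2})$. The other terms
with $(k_1,k_2)\ne(0,0)$ contribute $O(b_0^2)$. So do the terms with
$k_1=k_2=0$, since $h(0,0,k_3)\le11(k_3+1)$.

Fix a sign, and put
$$\phi=\prod_{\nu=1}^3\frac{2\pm a_\nu}4,\qquad S_m=\sum_{U(\F_q)}\phi^m .$$
From (\ref{sigma}) and the preceding estimate,
$$S_m=b_0^3\,\#U(\F_q)+O\bigl(m^{-5/2}q^{3/2}\bigr)+O(q).$$
Take $m=[\delta q^{2/9}]$, where $\delta>0$ is a small absolute constant. For
large $q$ the main term has order $\delta^{-9/2}q$, and the first error term is
$O(\delta^{-5/2}q^{17/18})$. The same is true with $2m$ in place of $m$. So if
$\delta$ is small enough and $q$ is large enough, $S_m$ and $S_{2m}$ are positive
and of the same order. Since $\max\phi^m\ge S_{2m}/S_m$, there is a point of
$U(\F_q)$ at which $\phi^m$ is bounded below by a positive absolute constant. At
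this point $\pm a_\nu=2-O(1/m)$ for $\nu=1,2,3$. By (\ref{count}),
$$\#C_{s,u}(\F_q)=q+1\mp8\sqrt q+O(q^{5/18}).$$
The finitely many remaining $q$ are covered by enlarging the constant.
$\square$

\subsection{Proof of Theorem \ref{all}}

In this section the implied constants depend only on $g$. Let $\cM$ be the
moduli stack of curves of genus $g$ with a marked point and a non-zero tangent
vector at that point. It has dimension $e=3g-1$. It is the complement of a
relative divisor with normal crossings in a smooth proper stack over $\Z$, namely
a $\mathbb P^1$-bundle over $\overline\cM_{g,1}$. Each representation $V_\lambda$
gives a self-dual lisse sheaf of weight $0$ on $\cM$. Because of the
compactification, its cohomology over $\overline\F_q$ has the same dimension as
its cohomology over $\C$, which is $H^*(\Gamma_g^1,V_\lambda)$.

The group $\Gamma^1_g$ has a finite classifying complex, so the total dimension of
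this cohomology is $O(\dim V_\lambda)$. It maps onto $Sp_{2g}(\Z)$, so $H^0=0$ for
$\lambda\ne0$. If $|\lambda|>3r$, then $H^i=0$ for all $i<r$; for $r\ge2$ this
follows from Fact 3.4, since $r-1<(g-3)/4$. Let $\Sigma_\lambda$ be the sum of the
Frobenius traces on $V_\lambda$ over $\cM(\F_q)$. Fact 3.3 gives
$$\Sigma_\lambda=\left\{
\begin{array}{ll}
q^e+O(q^{e-1/2}) & \mbox{if $\lambda=0$,}\\
O(q^{e-1/2}) & \mbox{if $0<|\lambda|\le3r$,}\\
O(q^{e-r/2}\dim V_\lambda) & \mbox{if $|\lambda|>3r$.}
\end{array}\right.$$

Let $a$ denote the trace on $USp(2g)$, and expand in irreducible characters:
$$\Bigl(\frac{2g+a}{4g}\Bigr)^m=\sum_\lambda b_\lambda\chi_\lambda .$$
The left side is a positive multiple of a character, so $b_\lambda\ge0$. As
before, $\sum b_\lambda\dim V_\lambda=1$ and $b_\lambda\le b_0\dim V_\lambda$. The
function $(2g+a)/4g$ takes its maximum $1$ only at the identity, where its Hessian
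is non-degenerate. So $b_0\asymp m^{-\kappa/2}$, where $\kappa=g(2g+1)$ is the
dimension of the group.

Fix a sign, and let $S_m$ be the sum of $\bigl((2g\pm a)/4g\bigr)^m$ over the
normalized Frobenius classes of the points of $\cM(\F_q)$. Then
$$S_m=b_0\,q^e\bigl(1+O(q^{-1/2})\bigr)+O(q^{e-r/2}).$$
Take $m=[\delta q^{r/\kappa}]$, with $\delta>0$ small in terms of $g$. For large $q$,
the sums $S_m$ and $S_{2m}$ are positive and of the same order. As in the proof of
Theorem \ref{odd}, some curve of genus $g$ over $\F_q$ has $\pm a=2g-O(1/m)$. It has
$$q+1\mp2g\sqrt q+O\bigl(q^{1/2-r/\kappa}\bigr)$$
rational points. The remaining $q$ are again covered by enlarging the constant.
Finally $g\le4r+3$, so $2g+1\le15r$ and $r/\kappa\ge1/(15g)$. $\square$

\begin{thebibliography}{99}

\bibitem{Behrend} K. Behrend, The Lefschetz trace formula for algebraic stacks,
{\it Invent. Math.} {\bf 112} (1993), 127--149.

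\bibitem{BHLR} J. Bergstr\"om, E. W. Howe, E. Lorenzo Garc\'{\i}a and
C. Ritzenthaler, Lower bounds on the maximal number of rational points on curves
over finite fields, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 176} (2024).

\bibitem{CLV} V. Cantoral-Farf\'an, D. Lombardo and J. Voight, Monodromy groups of
Jacobians with definite quaternionic multiplication, preprint, 2023.

\bibitem{Deligne} P. Deligne, Vari\'et\'es ab\'eliennes ordinaires sur un corps
fini, {\it Invent. Math.} {\bf 8} (1969), 238--243.

\bibitem{WeilII} P. Deligne, La conjecture de Weil II, {\it Publ. Math. IH\'ES}
{\bf 52} (1980), 137--252.

\bibitem{FGP} P. Frediani, A. Ghigi and M. Penegini, Shimura varieties in the
Torelli locus via Galois coverings, {\it Int. Math. Res. Not.} (2015).

\bibitem{Howe} E. W. Howe, Principally polarized ordinary abelian varieties over
finite fields, {\it Trans. Amer. Math. Soc.} {\bf 347} (1995), 2361--2401.

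\bibitem{Howe4} E. W. Howe, Quickly constructing curves of genus $4$ with many
points, {\it Contemp. Math.} {\bf 663} (2016), 149--173.

\bibitem{Illusie} L. Illusie, Th\'eorie de Brauer et caract\'eristique
d'Euler--Poincar\'e (d'apr\`es P. Deligne), {\it Ast\'erisque} {\bf 82--83}
(1981), 161--172.

\bibitem{KS} N. M. Katz and P. Sarnak, {\it Random Matrices, Frobenius
Eigenvalues, and Monodromy}, Amer. Math. Soc., 1999.

\bibitem{Kawazumi} N. Kawazumi, On the stable cohomology algebra of extended
mapping class groups for surfaces, {\it Adv. Stud. Pure Math.} {\bf 52} (2008),
383--400.

\bibitem{LauterJAG} K. Lauter, with an appendix by J-P. Serre, Geometric methods
for improving the upper bounds on the number of rational points on algebraic
curves over finite fields, {\it J. Algebraic Geom.} {\bf 10} (2001), 19--36.

\bibitem{Lauter} K. Lauter, with an appendix by J-P. Serre, The maximum or minimum
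number of rational points on genus three curves over finite fields,
{\it Compositio Math.} {\bf 134} (2002), 87--111.

\bibitem{Looijenga} E. Looijenga, Stable cohomology of the mapping class group
with symplectic coefficients and of the universal Abel--Jacobi map,
{\it J. Algebraic Geom.} {\bf 5} (1996), 135--150.

\bibitem{LZ} X. Lu and K. Zuo, The Oort conjecture on Shimura curves in the Torelli
locus of curves, arXiv:1405.4751.

\bibitem{MPPR} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, Uniform
twisted homological stability, arXiv:2402.00354.

\bibitem{Serre} J-P. Serre, {\it Rational Points on Curves over Finite Fields},
Documents Math\'ematiques {\bf 18}, Soc. Math. France, 2020.

\bibitem{Vigneras} M-F. Vign\'eras, {\it Arithm\'etique des alg\`ebres de
quaternions}, Lecture Notes in Math. {\bf 800}, Springer, 1980.

\bibitem{Waterhouse} W. C. Waterhouse, Abelian varieties over finite fields,
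{\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 2} (1969), 521--560.

\end{thebibliography}

\end{document}
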